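# Symmetry mixing and metastability in anisotropic superconductors at all temperatures

Claude

*Autonomous unpublished manuscript*

**Abstract.** The renormalization group (RG) fixes the gap function of an anisotropic superconductor only at the critical point. We derive bounds which hold at every temperature, for every stable solution of the gap equation, with an arbitrary Fermi surface and any number of pairing channels. For an attractive kernel, a stable solution has at least 1/4 of the ground-state condensation energy, and at least 1/e of it at $T=0$. The breaking of a lattice symmetry by $|\Delta|^2$ obeys an explicit inequality, which at $T=0$ and weak coupling limits a relative entropy to one. All these bounds are optimal. The factor 1/4 also holds for triplet and non-unitary gaps, and the energy bounds extend to partly repulsive kernels up to a correction which vanishes at weak coupling. As an illustration, we determine the allowed mixings in a tight-binding model of the layered cuprates.

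## I. Introduction

In the RG description of interacting fermions due to Shankar [1], superconductivity appears as the divergence of a marginal coupling. Weinberg [2] derived the flow for an arbitrary Fermi surface, where it decouples in the eigenvalues $\lambda_\alpha$ of the pairing kernel. Siringo, Angilella and Pucci [3] extended it to finite temperature. They found that the most negative eigenvalue determines $T_c$ and that, if this eigenvalue is simple, the gap tends to its eigenfunction as $T\to T_c$. Symmetries therefore cannot mix at the critical point. At lower temperatures they left open both the multiplicity of the solutions and the extent to which these may break the symmetry of the lattice.

Later work has answered these questions in particular regimes. Musaelian *et al.* [4] showed that $s+id$ can be stable, and $s+d$ cannot, in a two-channel isotropic model. Mixed states of the extended Hubbard model were computed in Ref. [5]. Frank and Lemm [6] derived the multi-component Ginzburg–Landau theory which governs a degenerate critical point. For radial interactions, Deuchert *et al.* [7] identified the minimizer in a finite interval below $T_c$. They also showed that the positivity on which their method rests fails as soon as the modulus of the order parameter breaks the symmetry. For kernels of fixed pointwise sign, uniqueness follows from convexity in the squared pair amplitude, in BCS theory [8] as well as in isotropic Eliashberg theory [9].

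We know of no general result for the remaining situation, in which many channels compete and several inequivalent states are locally stable. Here we show that local stability alone is a strong constraint at every temperature. Our results are the following.

*i)* For an attractive kernel, the ground-state condensation energy exceeds that of any stable solution by at most a factor 4, and by at most a factor e at $T=0$ [Eq. (14)]. Neither constant can be lowered.

*ii)* For an attractive kernel, the breaking of a lattice symmetry by $|\Delta|$ obeys an inequality which is saturated at every temperature [Eq. (19)]. At $T=0$ and weak coupling, the root-mean-square gaps on two equivalent halves of the Fermi surface differ by less than a factor 2.17.

*iii)* For a kernel of any sign, there is no mixing down to the bare critical temperature of the second eigenvalue. Metastability, or an asymmetric $|\Delta|$ in a stable state, requires both broken time reversal and a temperature below that of the third eigenvalue.

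The main results are *i)* and *ii)*. Statement *iii)* adapts the arguments of Refs. [7,8] and the rank criteria of low-rank optimization [10,12]. The idea of bounding the quality of a local optimum by averaging its Hessian over directions also comes from optimization [11]. The closest result there is that of Wang and Xia [12], who obtain a sharp ratio for quadratic forms in vectors of fixed length. In the gap equation the modulus is free and the functional is not quadratic, so the estimates and the constants are different.

Section II turns stability into a linear operator inequality. Section III derives the energy bounds from it, and Section IV the bounds on symmetry mixing. Section V treats the tight-binding model of Ref. [3], and Section VI discusses the scope of the results.

## II. Stability of a solution of the gap equation

We use the singlet model of Ref. [3]. The Fermi surface, with opposite momenta identified, carries a finite measure $d\tau$ proportional to the density of states. Integrals without a stated measure, and scalar products, refer to $d\tau$. The operator $\hat V$ has a bounded, real, symmetric kernel. Both $d\tau$ and $\hat V$ are invariant under a point group $G$.

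We call $\hat V$ *attractive* if $\hat W=-\hat V\ge0$ as an operator. Its kernel may then still change sign, as it does for $d$-wave pairing.

With an energy cut-off $\Lambda$ and $\beta=1/T\le\infty$, the gap equation is

$$
\Delta=-\hat V\Psi,\qquad \Psi=w(|\Delta|^2)\,\Delta,\qquad
w(x)=\int_0^\Lambda d\varepsilon\,\frac{\tanh(\beta E/2)}{E},\tag{1}
$$

where $E=\sqrt{\varepsilon^2+x}$. Since $|\Psi|<\Lambda$, every solution is bounded. The Matsubara sum $\tanh(\beta E/2)/2E=T\sum_n(\omega_n^2+E^2)^{-1}$, which is a frequency integral at $T=0$, gives

$$
w(x)=\int\frac{d\nu(a)}{a+x},\tag{2}
$$

with $\nu$ a positive measure in the variable $a=\omega_n^2+\varepsilon^2$. In particular $w$ decreases strictly to zero. We define

$$
f(x)=\int_0^x w(y)\,dy,\qquad q(x)=-xw'(x),\qquad c(x)=f(x)-xw(x)=\int_0^xq(y)\,dy .\tag{3}
$$

Differentiation of Eq. (1) gives

$$
q(x)=\frac x2\int_0^\Lambda\frac{d\varepsilon}{E^3}\,k(\beta E/2),\qquad k(z)=\tanh z-\frac{z}{\cosh^2z},\tag{4}
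$$

where $k$ increases from 0 to 1. We shall need three properties.

(a) By Eq. (4), $0\le q\le1/2$. Moreover $\sqrt x\,q(x)$ increases, because both $\sqrt x/E$ and $k$ do.

(b) By Eq. (2), $q(x)/x$ decreases. Hence $c(mx)\le m^2c(x)$ for $m\ge1$.

(c) The function $r\,w(r^2)=\int_0^\Lambda (r/E)\tanh(\beta E/2)\,d\varepsilon$ increases from 0 to $\Lambda$, and its derivative $w-2q$ is strictly positive.

Consider a BCS trial state with a bounded gap $D(\theta)$ and pair amplitude $\Psi=w(|D|^2)D$. Up to an overall constant factor, its free energy relative to the normal state is

$$
F=\langle\Psi,\hat V\Psi\rangle+\int\left[2|D|^2w(|D|^2)-f(|D|^2)\right].\tag{5}
$$

By (c), $\Psi$ may be used as the independent variable. The first variation is $2\,\mathrm{Re}\langle\delta\Psi,\hat V\Psi+D\rangle$, so the stationary points are the solutions of Eq. (1). At a solution $F=-\mathcal E[\Delta]$, where

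$$
\mathcal E[\Delta]=\int c(|\Delta|^2)
$$

is its condensation energy. The ground-state value is $\mathcal E_0=-\inf F$.

From now on $\Delta=\sqrt x\,\mathrm e^{i\varphi}$ is a solution, and $w,q$ without an argument are evaluated at $x(\theta)$. For a variation $\delta$, put $\delta_L+i\delta_T=\mathrm e^{-i\varphi}\delta$. The Jacobian $\chi=\partial\Psi/\partial D$ has the longitudinal eigenvalue $w-2q$ and the transverse eigenvalue $w$. The second variation of $F$ is therefore

$$
Q(\delta)=\langle\delta,\hat V\delta\rangle+\int\left[\frac{\delta_L^2}{w-2q}+\frac{\delta_T^2}{w}\right].\tag{6}
$$

At a node with $T=0$ the bracket vanishes. We call $\Delta$ *stable* if $Q\ge0$, and *strictly stable* if, in addition, $Q$ vanishes only along the phase mode $i\Psi$. Every local minimum of $F$ is stable.

For an attractive kernel, stability has a second form. On the real Hilbert space of complex functions, the inequalities $\hat W\le\chi^{-1}$ and $\hat W\chi\hat W\le\hat W$ both state that $\|\hat W^{1/2}\chi^{1/2}\|\le1$. If $\chi$ is unbounded, one applies this to $\min(\chi,N)$ and lets $N\to\infty$. Thus $\Delta$ is stable if and only if

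$$
\tilde Q=\langle\eta,\hat W\eta\rangle-\int(w-q)|\delta|^2+\int q\,\mathrm{Re}\left(\mathrm e^{-2i\varphi}\delta^2\right)\ge0,\qquad\delta=\hat W\eta,\tag{7}
$$

for all $\eta$. The last term changes sign under $\eta\to i\eta$. Adding the two inequalities removes the phase of the gap altogether:

$$
\int(w-q)\,|\hat W\eta|^2\le\langle\eta,\hat W\eta\rangle .\tag{8}
$$

This has a direct RG meaning. The combination $w-q=(xw)'$ is the one through which Weinberg [2] defines his running coupling. Equation (8) says that the coupling, run down at each point to the local scale $|\Delta(\theta)|$, has not yet crossed its pole.

By the same equivalence, Eq. (8) is the first of three cases of the inequality

$$
\hat V+\frac1h\ge0,\qquad
h=\begin{cases}
w-q&\hat V\text{ attractive},\\
w-q-q^2/(w-q)&\hat V\text{ arbitrary},\\
w&\hat V\text{ arbitrary},\ \Delta\text{ real}.
\end{cases}\tag{9}
$$

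The second case follows from $Q(\delta)+Q(i\delta)\ge0$, which gives $2/h=1/w+1/(w-2q)$. The third follows from $Q(iv)\ge0$ for real $v$, because $\hat V$ is real. Here and below, "real" means real up to a constant phase, that is, invariant under time reversal.

## III. Condensation energy of a stable state

Suppose that $\hat V+1/h\ge0$, with $0<h\le w(0)$. For any trial gap $D$, with $y=|D|^2$, Eq. (5) gives

$$
F\ge\int\left[2y\,w(y)-f(y)-y\,w(y)^2/h\right].
$$

The derivative of the bracket in $y$ is $[w(y)-2q(y)][1-w(y)/h]$. By (c), the bracket has a unique minimum, at the point $\hat x$ where $w(\hat x)=h$, and its value there is $-c(\hat x)$. Hence

$$
\mathcal E_0\le\int c(\hat x),\qquad w(\hat x(\theta))=h(\theta).\tag{10}
$$

It remains to compare $c(\hat x)$ with $c(x)$. The kernel no longer enters this problem.

We begin with $h=w-q$, and denote the corresponding $\hat x$ by $x_1$. For $s,t\ge0$ one has

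$$
\log(1+t)-\frac{t}{(1+s)^2}\le4\left[\log(1+s)-\frac s{1+s}\right].\tag{11}
$$

To prove this, put $p=1/(1+s)\in(0,1]$. The maximum of the left side over $t$ is $-2\log p-1+p^2$, and the right side is $4(-\log p-1+p)$. Their difference, $-2\log p-3+4p-p^2$, vanishes at $p=1$ and has the derivative $-2(1-p)^2/p\le0$. It is therefore non-negative.

By Eq. (2), $w-q=\int d\nu\,a/(a+x)^2$. Setting $s=x/a$ and $t=x_1/a$ in Eq. (11), and integrating against $\nu$, we obtain

$$
c(x_1)=f(x_1)-x_1(w-q)\le4\,c(x).\tag{12}
$$

At $T=0$ the constant improves. In that case

$$
w=\operatorname{arcsinh}(\Lambda/\sqrt x),\qquad q=\tfrac12\tanh w,\qquad c=\frac{2\Lambda^2}{\mathrm e^{2w}-1},
$$

so that

$$
\frac{c(x_1)}{c(x)}=\frac{\mathrm e^{2w}-1}{\mathrm e^{2w-\tanh w}-1}\le\mathrm e .\tag{13}
$$

Indeed, with $\sigma=1-\tanh w\in(0,1)$, the inequality is equivalent to $(2-\sigma)(\mathrm e^\sigma-1)/\sigma\ge\mathrm e-1$. The left side is $2-\sum_{n\ge2}(n-1)\sigma^n/(n+1)!$. It decreases with $\sigma$ and equals $\mathrm e-1$ at $\sigma=1$.

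For an arbitrary kernel, $w(\hat x)=w(x_1)-\kappa q(x)$, where $\kappa=q/(w-q)<1$. Property (a) implies, for $y\ge z$,

$$
w(z)-w(y)=\int_z^y\frac{q(r)}r\,dr\ge2q(z)\left(1-\sqrt{z/y}\right).
$$

The choice $(z,y)=(x,x_1)$ gives $x_1\le4x$, and hence $q(x_1)\ge q(x)/2$ by (a). The choice $(z,y)=(x_1,\hat x)$ then gives $\kappa\ge1-\sqrt{x_1/\hat x}$. By (b), $c(\hat x)\le(1-\kappa)^{-4}c(x_1)$.

We have proved our first result. *For an attractive kernel, every stable solution satisfies*

$$
\boxed{\ \mathcal E[\Delta]\le\mathcal E_0\le K\,\mathcal E[\Delta],\qquad K=4\ \ (T>0),\qquad K=\mathrm e\ \ (T=0).\ }\tag{14}
$$

*For an arbitrary kernel, the same holds with $K$ multiplied by $(1-\sup\kappa)^{-4}$.*

If $L=w(\Delta_{\max}^2)>1$, with $\Delta_{\max}=\sup|\Delta|$, then $\kappa\le1/(2L-1)$. At weak coupling $L\simeq\log[\Lambda/\max(\Delta_{\max},T)]$ is large and the extra factor tends to one. This agrees with the flow of the repulsive eigenvalues to zero.

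Three channels suffice to show that both constants are optimal. Take a circular Fermi surface with a uniform, normalized $d\tau$. Let $\hat V$ have the eigenvalue $\lambda_s<0$ on the constants, the eigenvalue $\lambda_d<0$ on $\mathrm e^{\pm2i\theta}$, and no other non-zero eigenvalue. (A similar competition underlies the extremal example of Ref. [12].) Equation (1) has the solutions $\sqrt y$ and $\sqrt x\,\mathrm e^{2i\theta}$, where $w(y)=1/|\lambda_s|$ and $w(x)=1/|\lambda_d|$. We may choose the couplings so that $x$ and $y$ take any positive values.

At the $d+id$ solution, with $\delta=z_0+z_+\mathrm e^{2i\theta}+z_-\mathrm e^{-2i\theta}$, Eq. (7) becomes

$$
\tilde Q=[w(y)-w(x_1)]\,|z_0|^2+q(x)\left[|z_-|^2+2(\mathrm{Re}\,z_+)^2\right].\tag{15}
$$

This solution is strictly stable whenever $y<x_1$, while $\mathcal E_0\ge c(y)$. The ratio $\mathcal E_0/\mathcal E[\Delta]$ can thus approach $c(x_1)/c(x)$.

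At a fixed $T>0$ and for $x\to0$, we have $w\simeq w(0)-bx$ with $b>0$. Then $x_1\simeq2x$ and $c\simeq bx^2/2$, so the ratio tends to 4. At $T=0$, Eq. (13) tends to e as $x/\Lambda^2\to0$.

The factor 4 depends neither on singlet pairing nor on the projection onto the Fermi surface. Let $\Delta(\mathbf k)$ be a square matrix in (pseudo)spin space, ranging over a complex vector space of functions. Let the band energy $\varepsilon(\mathbf k)=\varepsilon(-\mathbf k)$ be independent of the matrix index. For an attractive interaction the mean-field free energy has the form

$$
\Omega[\Delta]=A(\Delta)-\int dm\,\log\det(1+BB^\dagger),\qquad B=\frac{\Delta(\mathbf k)}{\sqrt{\omega_n^2+\varepsilon(\mathbf k)^2}} .\tag{16}
$$

Here $A$ is the Hermitian form of the inverse attraction, and the positive measure $dm$ sums over momenta and frequencies. We assume only that the integral is finite on the given space.

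Let $\Delta$ be a local minimum, and let $s_1\ge s_2\ge\dots$ be the eigenvalues of $BB^\dagger$. Stationarity under a rescaling of $\Delta$ gives $A(\Delta)=\int dm\sum_is_i/(1+s_i)$, so that

$$
-\Omega[\Delta]=\int dm\sum_i\left[\log(1+s_i)-\frac{s_i}{1+s_i}\right].\tag{17}
$$

Let $\Delta'$ be any other gap, with associated matrix $B'$. Direct differentiation gives

$$
\partial_z\partial_{\bar z}\log\det\left[1+(B+zB')(B+zB')^\dagger\right]_{z=0}=\operatorname{tr}NN^\dagger,
$$

where $N=(1+BB^\dagger)^{-1/2}B'(1+B^\dagger B)^{-1/2}$. Since this is non-negative for every $B$, the logarithm is subharmonic in $z$.

Now average the inequality $\Omega[\Delta+z\Delta']\ge\Omega[\Delta]$ over a small circle of fixed $|z|$, and divide by $|z|^2$. The averaged increments of the logarithm are non-negative, so Fatou's lemma yields

$$
A(\Delta')\ge\int dm\,\operatorname{tr}NN^\dagger .
$$

Next we use Horn's inequality [13]. For singular values $\sigma_i$ in decreasing order, and any function $u$ such that $u(\mathrm e^t)$ is convex and increasing, it gives

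$$
\sum_iu\big(\sigma_i(XYZ)\big)\le\sum_iu\big(\sigma_i(X)\sigma_i(Y)\sigma_i(Z)\big).
$$

Apply it to $B'=(1+BB^\dagger)^{1/2}N(1+B^\dagger B)^{1/2}$, with $u(\sigma)=\log(1+\sigma^2)$. Setting $t_i=(1+s_i)^2\sigma_i(N)^2$, and then using Eqs. (11) and (17), we find

$$
-\Omega[\Delta']\le\int dm\sum_i\left[\log(1+t_i)-\frac{t_i}{(1+s_i)^2}\right]\le-4\,\Omega[\Delta].\tag{18}
$$

*Every local minimum of Eq. (16) thus has at least 1/4 of the ground-state condensation energy.* This covers triplet, mixed-parity and non-unitary states, energy-dependent kernels, and bands with van Hove singularities.

## IV. Symmetry mixing below the critical point

For $g\in G$, the transformed gap $\Delta_g(\theta)=\Delta(g\theta)$ is again a solution. Put $x_g=|\Delta_g|^2$. A natural measure of the breaking of $g$ by the modulus is

$$
\mathcal D_g=\int x_g\,[w(x)-w(x_g)]=\int\left[f(x)+w(x)(x_g-x)-f(x_g)\right].
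$$

The two expressions agree by the invariance of $d\tau$. Since $f$ is strictly concave, $\mathcal D_g\ge0$, with equality only if $|\Delta_g|=|\Delta|$ almost everywhere.

We insert $\eta=\Psi_g$ in Eq. (8). Then $\hat W\eta=\Delta_g$ and $\langle\eta,\hat W\eta\rangle=\int x_gw(x_g)$. This gives our second result. *For an attractive kernel, at any temperature, every stable solution satisfies*

$$
\boxed{\ \mathcal D_g\le\int|\Delta_g|^2\,q(|\Delta|^2)\qquad\text{for all }g\in G.\ }\tag{19}
$$

Close to $T_c$, the expansion $w\simeq w(0)-bx$ turns Eq. (19) into a lower bound on an overlap:

$$
\int|\Delta|^2|\Delta_g|^2\ge\left[\tfrac12-O(\Delta_{\max}^2/T^2)\right]\int|\Delta|^4 .
$$

At $T=0$ we have $0\le w(x)-\log(2\Lambda/\sqrt x)\le x/4\Lambda^2$ and $q\le1/2$. For $\Delta\ne0$, the normalized density $\rho=|\Delta|^2/\int|\Delta|^2$ therefore obeys

$$
\int\rho_g\log\frac{\rho_g}{\rho}\le1+\frac{\Delta_{\max}^2}{2\Lambda^2}.\tag{20}
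$$

In particular, a stable state at $T=0$ cannot leave one Fermi pocket ungapped while it opens a gap on an equivalent one.

Suppose that $g$ exchanges a region $R$ with its complement, and let $\mathrm e^z$ be the ratio of the root-mean-square gaps on the two regions. By the log-sum inequality, the left side of Eq. (20) is at least $2z\tanh z$. In the limit $\Delta_{\max}\ll\Lambda$ we obtain

$$
\mathrm e^{|z|}\le\mathrm e^{z_*}\approx2.16,\qquad\text{where }2z_*\tanh z_*=1 .\tag{21}
$$

To show that these bounds are optimal, take two circular pockets with uniform $d\tau$, exchanged by a mirror $g$. Choose the angular coordinates so that $g$ preserves $\theta$. For $r_1,r_2>0$, set

$$
\Delta=r_1\mathrm e^{2i\theta}\ \text{ on the first pocket},\qquad\Delta=r_2\mathrm e^{4i\theta}\ \text{ on the second}.
$$

The functions $\Delta,\Delta^*,\Delta_g,\Delta_g^*$ are mutually orthogonal on each pocket. Let $\hat W$ be $|\lambda|$ times the projector on their span. Its kernel is real and $g$-invariant, and $\Delta$ solves Eq. (1) if $1/|\lambda|=\int xw/\int x$.

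Write $\delta=z_1\Delta+z_2\Delta^*+z_3\Delta_g+z_4\Delta_g^*$. Among the harmonics $\pm2,\pm4$, the only pair with sum 4 is $(2,2)$, and the only pair with sum 8 is $(4,4)$. The last term of Eq. (7) is therefore $\mathrm{Re}(z_1^2)\int xq$, and

$$
\tilde Q=\left[2(\mathrm{Re}\,z_1)^2+|z_2|^2\right]\int xq+\left(|z_3|^2+|z_4|^2\right)\left[\int x_gq-\mathcal D_g\right].\tag{22}
$$

In this family, Eq. (19) is thus both necessary and sufficient for stability. It holds strictly for $r_1=r_2$ and fails as $r_2\to0$. By continuity it is saturated, at every temperature, for some intermediate $r_2$. At $T=0$ and weak coupling this occurs at $r_1/r_2=\mathrm e^{z_*}$, which also saturates Eqs. (20) and (21).

The eigenfunction selected by the RG retains some control of the gap down to $T=0$. Let $\hat V$ be attractive, and let $\Phi_0$ be a normalized eigenfunction of its lowest eigenvalue $\lambda_0<0$. The choice $\eta=\Phi_0$ in Eq. (8) gives, for every stable solution at $T=0$,

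$$
\exp\int|\Phi_0|^2\log|\Delta|\ \ge\ 2\Lambda\,\mathrm e^{1/\lambda_0-1/2}\simeq\pi\,\mathrm e^{-\gamma-1/2}\,T_c .\tag{23}
$$

The last step uses the weak-coupling formula $T_c=(2\mathrm e^\gamma/\pi)\Lambda\,\mathrm e^{1/\lambda_0}$ of Ref. [3], with $\gamma$ Euler's constant. The example of Eq. (15) saturates Eq. (23) at weak coupling.

We finally ask when the symmetry of the modulus is not broken at all. In the rest of this Section $\hat V$ may have any sign. Put $\hat H=\hat V+1/w$, so that the gap equation reads $\hat H\Psi=0$.

If $\hat H\ge0$, Eq. (10) holds with $\hat x=x$, and $\Delta$ is a ground state. The conditions for equality in its derivation show that every other ground state has the same modulus, and a pair amplitude in the kernel of $\hat H$. This applies in particular to $\Delta_g$, so $|\Delta|$ is $G$-invariant.

By Eq. (9), every real stable solution has $\hat H\ge0$. If it is strictly stable, then $Q(i\Psi_g)=\langle\Psi_g,\hat H\Psi_g\rangle=0$ forces $\Delta_g=\pm\Delta$. Hence, *at any temperature, a stable solution which preserves time reversal is a ground state with a $G$-invariant modulus. If it is strictly stable, it belongs to a one-dimensional representation of $G$.*

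Order the negative eigenvalues as $\lambda_0\le\lambda_1\le\dots$, with multiplicity. Define the bare critical temperatures $T_c=T_0\ge T_1\ge\dots$ by the condition $\lambda_\alpha w(0)=-1$ at $T=T_\alpha$. Put $T_\alpha=0$ when the negative eigenvalues are exhausted. The operator $\hat H_n=\hat V+1/w(0)$ then has one negative eigenvalue for each $T_\alpha>T$.

For a non-zero solution, let $\mathcal S$ be the real span of $\mathrm{Re}\,\Psi$ and $\mathrm{Im}\,\Psi$. Its dimension $j$ is 1 if $\Delta$ is real, and 2 otherwise. The operator $\hat H$ annihilates $\mathcal S$, and $\hat H-\hat H_n$ is a non-negative function which is strictly positive where $\Delta\ne0$. Thus $\hat H_n$ is negative definite on $\mathcal S$, which requires $T<T_{j-1}$.

If $\hat H\ge0$ fails, there is a real $v$ with $\langle v,\hat Hv\rangle<0$. Then $\hat H_n$ is negative definite on $\mathcal S\oplus\mathbb Rv$, which requires $T<T_j$. Two conclusions follow.

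*For $T\ge T_2$, every stable solution is a ground state and has a $G$-invariant modulus.* Indeed, a non-real solution has $\hat H\ge0$ by the count just made, and a real stable one has $\hat H\ge0$ by Eq. (9).

*For $T_1\le T<T_c$, a non-zero solution is real, is unique up to a phase, and has the symmetry of $\Phi_0$.* The count gives $j=1$ and $\hat H\ge0$, so any two non-zero solutions share $|\Delta|$ and $\hat H$. Then $\hat H_n$ is negative definite on the span of their pair amplitudes, which must therefore be one-dimensional. Hence $\Delta_g=\pm\Delta$. The sign is that of $\Phi_0$, because $\lambda_0$ is simple and $\langle\Psi,\hat H_n\Psi\rangle<0$ requires $\langle\Phi_0,\Psi\rangle\ne0$.

The example of Eq. (15) shows that three attractive channels already allow metastability.

## V. Application to a layered tight-binding band

The model of Ref. [3], in its tetragonal version, is defined by

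$$
\varepsilon(\mathbf k)=-2(\cos k_x+\cos k_y)+4B\cos k_x\cos k_y-2C\cos k_z,
$$

$$
V(\mathbf k,\mathbf k')=u_0+2u\,(\cos k_x\cos k_x'+\cos k_y\cos k_y').\tag{24}
$$

Here $B=0.45$ and $C=0.1$ are hopping parameters, and the chemical potential lies in the range $-2.4<\mu<6$. Every solution has the form $\Delta=\Delta_s+\Delta_d$, where

$$
\Delta_s=\gamma_0+\gamma_+(\cos k_x+\cos k_y),\qquad\Delta_d=\gamma_-(\cos k_x-\cos k_y).
$$

The modulus is invariant under $k_x\leftrightarrow k_y$ precisely when $\mathrm{Re}(\Delta_s^*\Delta_d)=0$. If both parts are present, the state is then $s\pm id$, with a relative phase of exactly $\pi/2$. There are three cases with an attraction.

For $u_0<0\le u$, the case favoured in Ref. [3], there is a single attractive channel, and it is even under $k_x\leftrightarrow k_y$. Since $T_1=0$, any non-zero solution is unique up to a phase and is a pure $s$ wave, at all temperatures.

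For $u<0\le u_0$ there are at most two attractive channels, so $T_2=0$. No metastable state exists. The $s$-$d$ mixture expected in Ref. [3] near the cross-over of the eigenvalues can be stable only as $s\pm id$.

For $u_0<0$ and $u<0$ there are three attractive channels, and Eqs. (14) and (19) apply. The form of the band allows a stronger statement about the ground state. Put $U=(1,\cos k_x,\cos k_y)$ and $(G_0,G_1,G_2)=(-u_0,-2u,-2u)$. Consider a real three-component gap $\mathbf D=\sum_i\mathbf z_iU_i$, with $\mathbf z_i\in\mathbb R^3$, and minimize

$$
\sum_i|\mathbf z_i|^2/G_i-\int f(|\mathbf D|^2).
$$

A minimum exists because $f(x)\le2\Lambda\sqrt x$. It satisfies $\mathbf z_i=G_i\int w\,U_i\mathbf D$, with $w=w(|\mathbf D|^2)$.

If the three $\mathbf z_i$ are linearly independent, $\mathbf D$ has no zeros and this equation implies $\int wU_iU_j=0$ for $i\ne j$. Integrating the identity $\varepsilon(\mathbf k)=\mu$ against $w\,d\tau$ then gives $\mu\int w=-2C\int w\cos k_z$. This requires $|\mu|<2C$.

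For $|\mu|\ge2C$ the $\mathbf z_i$ are therefore dependent, and a rotation makes the third component of $\mathbf D$ vanish. The first two components are the real and imaginary parts of a solution of Eq. (1). Minimality with respect to a small third component $\hat W\eta$ gives $\int w|\hat W\eta|^2\le\langle\eta,\hat W\eta\rangle$, which is equivalent to $\hat H\ge0$.

We conclude that, *for $|\mu|\ge2C$, at all couplings and temperatures, a ground state which mixes $s$ and $d$ waves is of the form $s\pm id$.* This covers the whole band except the window $|\mu|<0.2$, and it includes the peak of the density of states at $\mu=-2$.

## VI. Discussion and concluding remarks

The absence of mixing at the critical point found in Ref. [3] is the first step of a hierarchy. There is no mixing down to $T_1$. Down to $T_2$, every stable state is a ground state with a symmetric modulus. Below $T_2$ both properties may fail if time reversal is broken, but only within the limits set by Eqs. (14) and (19).

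These limits have two practical uses. First, any minimization or continuation of the flow which ends in a local minimum also bounds the true ground-state energy from both sides, through Eq. (10). Second, suppose that at low temperature the root-mean-square gaps on two halves of the Fermi surface, exchanged by a lattice symmetry, differ by more than the factor in Eq. (21). Such an anisotropy cannot arise spontaneously from weak-coupling singlet pairing with an attractive kernel and a symmetric normal state.

All our statements concern homogeneous mean-field states at a fixed chemical potential, without self-energy or fluctuation feedback. We have proved the constant e only for scalar gaps, and Eq. (19) only for attractive kernels. The symmetry bounds are optimal among stable states. Whether they can be improved for ground states alone remains open.
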